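\documentclass[10pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\newtheorem*{example}{Example}

\newcommand{\ch}{\mathrm{ch}}
\newcommand{\Kum}{\mathrm{Kum}}
\newcommand{\eps}{\varepsilon}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\wG}{\widetilde G}

\begin{document}

\begin{center}
{\Large\bf Signs of Rozansky--Witten Weights\\[2mm] on Hilbert Schemes and Generalized Kummer Varieties}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{5mm}

\begin{abstract}
\noindent We determine the sign of the Rozansky--Witten weight of every closed polywheel, and of its connected part, on the hyperk\"ahler manifolds of $K3^{[n]}$ and generalized Kummer type. In particular $(-1)^n\int \ch_{2k_1}\cdots\ch_{2k_r}>0$ on $K3^{[n]}$ for every partition of $n$, which answers a question of Oberdieck, Song and Voisin for this series. The inequality extends to generalized Fujiki constants and allows one further factor that is an arbitrary Chern class. The connected part of a polywheel with $r$ wheels has sign $(-1)^{r-1}$. When all wheels have two spokes, this is Sawon's conjecture for the two series.
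\end{abstract}

\section{Introduction}

A compact hyperk\"ahler manifold $X$ assigns a weight to every trivalent graph \cite{RW}. Kapranov \cite{Kapranov} and Kontsevich \cite{Kontsevich} derived these weights from formal geometry. Qiu and Zabzine \cite{QZ} extended the construction to symplectic $NQ$-manifolds: the vertices are Taylor coefficients at a moving base point, the \emph{Grothendieck connection} removes the zeroth coefficient, and the weights take values in a cohomology ring. The Chern numbers of $X$ are the weights of particular graphs, the \emph{closed polywheels} \cite{HS,SawonThesis}.

In all computed cases these weights have definite signs. Let $X$ be irreducible of dimension $2n$, and let $C(P)$ be the generalized Fujiki constant of a characteristic class $P$, which is $\int_XP$ in top degree. The first expectation is
\begin{equation}\label{conjP}
(-1)^{k}\,C(\ch_{2k_1}\cdots\ch_{2k_r})>0,\qquad k=k_1+\cdots+k_r\le n .
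\end{equation}
Oberdieck, Song and Voisin \cite{OSV} asked this for $k=n$, and Beckmann and Song \cite{BS} conjectured it in general. The same is expected of monomials in Chern classes, following computations in refs.\cite{EGL,NWKummer}. The second expectation is Sawon's conjecture \cite{Sawon} that the necklace graph $\Theta_r$, a cycle of $r$ bubbles, has weight of sign $(-1)^{r-1}$. He proved it in dimension four, checked it on the known manifolds up to dimension eight, and showed that it would bound $b_2(X)$.

The closest earlier result is in ref.\cite{OSV}. There Eq.\ref{conjP} is proved for $k=n$ on the generalized Kummer variety $\Kum_n$, and for the single class $\ch_{2n}$ on $K3^{[n]}$. The Kummer proof uses the vanishing of the Euler class of an abelian surface, which leaves a sum over trees whose terms all have the same sign. For a $K3$ surface, graphs with one loop contribute as well, and they occur with both signs. Nieper-Wi\ss kirchen \cite{NW} showed that the weights of connected polywheels depend affinely on $n$ in both series, and gave a way to compute them. Jiang \cite{Jiang} used the weight system to prove that the Riemann--Roch polynomial of any $X$ has positive coefficients.

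Our main results are theorems \ref{mainA} and \ref{mainB}, which hold for both series in all dimensions. Theorem \ref{mainA} proves Eq.\ref{conjP}, with an arbitrary Chern class $c_{2j}$ allowed as an extra factor. Theorem \ref{mainB} says that the connected part of any closed polywheel with $r$ wheels has weight of sign $(-1)^{r-1}$, and so contains Sawon's conjecture for these manifolds. We do not prove the conjectures for a general hyperk\"ahler manifold. Nor do we treat monomials with two or more Chern classes of degree above $c_2$.

We use two things. The first is the ring-valued weight system, which turns characteristic numbers into the exponential of a sum over connected graphs. The second is the method of writing graph relations for Taylor coefficients at a moving base point, with the zeroth coefficient subtracted (a similar subtraction appears in ref.\cite{QZ}). We apply this method to the potential that generates the weights. Adding a wheel then acts on the Taylor coefficients by splitting a vertex, and this action preserves three relations among them. The relations cancel the negative one-loop terms and leave a recursion with non-negative coefficients.

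In sec.\ref{sec_W} we recall the weight system, and in sec.\ref{sec_H} we express the polywheel weights through a sum over partitions. Section \ref{sec_R} derives the relations and the recursion. The two theorems are stated and proved in sec.\ref{sec_S}, and sec.\ref{sec_E} compares the recursion with known numbers.

\tableofcontents

\section{The Weight System}\label{sec_W}

Let $X$ be an irreducible compact hyperk\"ahler manifold of dimension $2n$, with holomorphic symplectic form $\sigma$ and Beauville--Bogomolov form $\mathsf q$. Write the Chern roots as $\pm\sqrt{-1}\,y_i$, $1\le i\le n$, and put
\[
p_k=\sum_iy_i^{2k}=\tfrac12(-1)^k(2k)!\,\ch_{2k},\qquad
f(y)=\sum_{k\ge1}t_ky^{2k},\qquad
\Phi=\exp\sum_{k\ge 1}t_kp_k=\prod_ie^{f(y_i)} .
\]
The total Chern class is $\prod_i(1+y_i^2)$, so $p_1=c_2$. We give $t_k$ \emph{weight} $k$, and write $\Phi_k$ for the part of $\Phi$ of weight $k$.

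For a polynomial $P\in H^{4k}(X)$ in the Chern classes, Fujiki's relation \cite{Fujiki,Huybrechts} states that
\[
\int_XP\alpha^{2n-2k}=C(P)\,\mathsf q(\alpha)^{n-k}\qquad\textrm{for all }\alpha\in H^2(X).
\]
The constant $C(P)$ depends only on the deformation type of $X$. We shall use its positive multiple
\[
I(P)=\int_XP\,e^{\alpha},\qquad \mathsf q(\alpha)=2,
\]
and we scale $\sigma$ so that $\mathsf q(\sigma+\bar\sigma)=2$.

The relevant $NQ$-manifold is $T^{0,1}[1]X$ with $Q=\bar\partial$. The cubic Taylor coefficient of its Hamiltonian represents the Atiyah class. Place this coefficient at the trivalent vertices of a Jacobi diagram $D$, and place $\sigma^{-1}$ on the inner edges. If $D$ has $v$ trivalent vertices and $l$ legs, one obtains a class $w(D)\in H^v(X,\Omega^l)$ that does not depend on the connection. We need the following properties \cite{Kapranov,HS,SawonThesis,NW}.
\begin{enumerate}
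\item The map $w$ sends disjoint unions to products.
\item The wheel with $2k$ spokes is sent to a universal non-zero multiple of $\ch_{2k}$. We let $W_k$ be the multiple of this wheel with $w(W_k)=p_k$.
\item Let $\overline D$ be the sum of all ways of joining the legs of $D$ in pairs. With the standard normalization of the edges, $\int_Xw(D)e^{\sigma+\bar\sigma}=\int_Xw(\overline D)e^{\sigma+\bar\sigma}$.
\end{enumerate}
A closed graph $\Gamma$ with $2k\le 2n$ vertices has $w(\Gamma)=\beta(\Gamma)\bar\sigma^k$ for a number $\beta(\Gamma)$, its \emph{weight}.

Let $\gamma_{k_1\dots k_r}$ be the sum of the connected graphs in the closed polywheel $\overline{W_{k_1}\cdots W_{k_r}}$. For example, $\gamma_{1\dots1}=2^{r-1}(r-1)!\,\Theta_r$, where the necklace $\Theta_r$ is made of $r$ copies of $W_1$. Introduce a variable $S$ and set
\[
B_X(S)=\sum_{r\ge1}\frac1{r!}\sum_{k_1+\dots+k_r\le n}\beta(\gamma_{k_1\dots k_r})\,t_{k_1}\cdots t_{k_r}\,S^{k_1+\dots+k_r}.
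\]

\begin{proposition}\label{prop_exp}
For $0\le k\le n$,
\[
I(\Phi_k)=\frac{n!}{(n-k)!}\,I(1)\,[S^k]\,e^{B_X(S)} .
\]
\end{proposition}
\begin{proof}
The closure of $\exp\sum t_kW_k$ is the exponential of its connected part. By property 1, its part of weight $k$ is sent by $w$ to $\bar\sigma^k\,[S^k]e^{B_X}$. Now apply properties 2 and 3, together with $\int\bar\sigma^ke^{\sigma+\bar\sigma}=\frac{n!}{(n-k)!}\int e^{\sigma+\bar\sigma}$.
\end{proof}

\section{Sums over Partitions}\label{sec_H}

Let $h=h(\square)$ be the hook length of a box of a partition $\lambda$, and define
\begin{equation}\label{hooksum}
Z=\sum_\lambda q^{|\lambda|}\prod_{\square\in\lambda}\frac{e^{f(\eps h)}}{(\eps h)^2}.
\end{equation}
We put $q=e^s$, and a dot denotes $\partial_s=q\partial_q$.

Extend $\Phi$ to all complex manifolds as the multiplicative class of $\varphi(x)=\exp\frac12f(\sqrt{-1}\,x)$. For a line bundle $L$ on a surface $\Sigma$, let $\mu(L)=c_1(L^{[n]})-c_1(\mathcal O^{[n]})\in H^2(\Sigma^{[n]})$.

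\begin{proposition}\label{prop_loc}
There is an expansion $\log Z=\eps^{-2}F+G+O(\eps^2)$. For a projective surface with $c_1(\Sigma)=0$,
\[
\sum_nq^n\int_{\Sigma^{[n]}}\Phi\,e^{\mu(L)}=\exp\big(\tfrac12L^2\,\ddot F+c_2(\Sigma)\,G\big).
\]
\end{proposition}
\begin{proof}
Let $\mathcal Z(q;e_1,e_2)$ be the generating series of the equivariant integrals of $\Phi$ over $(\mathbb C^2)^{[n]}$, where $e_1,e_2$ are the torus weights. At $e_1=-e_2=\sqrt{-1}\,\eps$ the tangent weights at $\lambda$ are $\pm\sqrt{-1}\,\eps h$, so $\mathcal Z=Z$ there. By the appendix, $e_1e_2\log\mathcal Z$ is an even symmetric power series in $e_1,e_2$:
\[
e_1e_2\log\mathcal Z=F+e_1e_2\,G+(e_1+e_2)^2G_1+(\textrm{degree}\ge4).
\]
This gives the expansion of $\log Z$.

On a toric surface, the series in the proposition is the non-equivariant limit of $\prod_p\mathcal Z(qe^{L_p};e^p_1,e^p_2)$. The product runs over the fixed points, and $L_p$ is the weight of $L$ at $p$. By Bott's formula, its logarithm is $\frac12L^2\ddot F+c_2G+c_1^2G_1$. For an arbitrary projective surface, the logarithm is a universal linear function of $(L^2,L\cdot c_1,c_1^2,c_2)$, by \cite[Theorem 4.2]{EGL}. These vectors span $\mathbb Q^4$ as $(\Sigma,L)$ ranges over toric pairs, so the same formula holds in general.
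\end{proof}

We shall use the series
\[
S=\ddot F=q+\cdots,\qquad V=\dddot F=q+\cdots,\qquad \Psi=24\,G .
\]
The sum $Z$ is unchanged under $(\eps,q,t_k)\mapsto(\eps/c,\,q/c^2,\,c^{2k}t_k)$. Hence the coefficients of $q^{k+1}$ in $F$ and of $q^k$ in $\Psi$ have weight $k$. We may use $S$ as a coordinate in place of $q$. A subscript $S$ denotes $\partial_S=V^{-1}\partial_s$. Put
\begin{equation}\label{defRT}
R=\log\frac Sq,\qquad T=\Psi+\log\frac SV+1-\frac SV ,
\end{equation}
and note that $SR_S=1-S/V$.

\begin{proposition}\label{prop_weights}
Let $0\le k\le n$ and $N=n+1$. Modulo $S^{n+1}$,
\begin{align*}
K3^{[n]}\textrm{ type}:&\qquad I(\Phi_k)=\frac{[q^n]\,e^{\Psi}S^{n-k}}{(n-k)!},& B_X&=T+nR-SR_S,\\
\Kum_n\textrm{ type}:&\qquad I(\Phi_k)=\frac{N^2\,[q^N]\,S^{N-k}}{(N-k)!},& B_X&=NR .
\end{align*}
\end{proposition}
\begin{proof}
Choose a $K3$ surface, or an abelian surface $A$, with a line bundle such that $L^2=2$. Then $\mathsf q(\mu(L))=2$ in both series \cite{Beauville}.

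For $K3^{[n]}$, prop.\ref{prop_loc} gives $I(\Phi)=[q^n]e^{\Psi+S}$. For $\Kum_n$ we use the \'etale map $A\times\Kum_n\to A^{[N]}$ of degree $N^4$. It pulls $\mu(L)$ back to $NL\otimes1+1\otimes\mu(L)$, and $\int_Ae^{NL}=N^2$. Therefore $I(\Phi)=N^2[q^N]e^S$. Separating the weights gives the left column.

By prop.\ref{prop_exp}, the coefficient $[S^k]e^{B_X}$ is then, in the two cases,
\begin{gather*}
[q^n]\,e^\Psi S^{n-k}=\mathrm{Res}\ e^\Psi\Big(\frac Sq\Big)^n\frac SV\,\frac{dS}{S^{k+1}},\\
\frac N{N-k}\,[q^N]\,S^{N-k}=\mathrm{Res}\ \Big(\frac Sq\Big)^N\frac{dS}{S^{k+1}} .
\end{gather*}
The first equality uses $dq/q=dS/V$, and the second is an integration by parts. This gives the right column.
\end{proof}

\begin{remark}
The affine dependence of $B_X$ on $n$, and the Lagrange inversion behind it, are due to Nieper-Wi\ss kirchen \cite{NW}. What remains is to control the signs in $F$, $\Psi$, $R$ and $T$.
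\end{remark}

\section{Covariant Relations}\label{sec_R}

\subsection{The Space of Base Points}

We enlarge Eq.\ref{hooksum} by further variables, so that its Taylor coefficients can serve as vertices. Let $c(\square)$ be the content of a box, and put
\[
\varsigma=2\sinh(\eps z/2),\qquad \chi_\lambda(z)=\sum_{\square\in\lambda} e^{\eps z\,c(\square)} .
\]
With a new variable $\theta$, define a linear functional $\omega_\lambda$ on polynomials in $x$ by
\[
\omega_\lambda(e^{zx})=\eps z\,e^{\theta z}\big(\varsigma^{-1}+\varsigma\,\chi_\lambda(z)\big).
\]
On affine functions, $\omega_\lambda$ is evaluation at $\theta$. So for a polynomial $a$ we may set
\[
O_a(\lambda)=\eps^{-2}\big(\omega_\lambda(A)-A(\theta)\big),\qquad A''=a .
\]
Primes always denote derivatives in $x$. We have $O_1=|\lambda|-\frac1{24}$.

A \emph{base point} is a pair $(g,\theta)$ with $g(x)=s+\sum_{j\ge1}g_jx^j/j!$, where the $g_j$ are formal variables. Set
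\[
\mathcal F=\log\sum_\lambda e^{O_g(\lambda)}\prod_{\square\in\lambda}\frac{e^{f(\eps h)}}{(\eps h)^2}.
\]
At $(g,\theta)=(s,0)$ this is $\log Z-s/24$. Let $D_a$ be the derivative in the direction $g\mapsto g+a$, so that $D_1=\partial_s$. The function $\mathcal F$ depends on the base point only through $g(x+\theta)$, hence
\begin{equation}\label{translation}
\partial_\theta\mathcal F=D_{g'}\mathcal F .
\end{equation}

At $t=0$ the function $\mathcal F$ is known. For $\theta=0$ we have $O_{x^j/j!}=\eps^j\mathbf p_{j+1}(\lambda)/(j+1)!$, where $\mathbf p_j$ is the regularized shifted power sum. Okounkov and Pandharipande \cite{OP} proved that the disconnected degree $d$ stationary Gromov--Witten invariants of $\mathbb P^1$ are
\[
\Big\langle\prod_i\tau_{j_i}(\mathrm{pt})\Big\rangle^\bullet_d=\sum_{|\lambda|=d}\ \prod_{\square} h^{-2}\ \prod_i\frac{\mathbf p_{j_i+1}(\lambda)}{(j_i+1)!}.
\]
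Thus at $t=0$ the coefficient of $\eps^{2\mathrm g-2}$ in $\mathcal F$ is the genus $\mathrm g$ potential of $\mathbb P^1$, with $D_{x^j/j!}$ inserting $\tau_j(\mathrm{pt})$. By the string equation and Eq.\ref{translation}, $\partial_\theta$ inserts the unit class. The only discrepancy is that $\mathcal F$ omits the genus zero, degree zero term $\int_0^\theta\!\int_0^xg$.

The dependence on $t$ comes from the formula for the tangent character of $(\mathbb C^2)^{[n]}$ \cite{Nakajima}:
\[
\sum_\square\big(e^{\eps zh}+e^{-\eps zh}\big)=\chi_\lambda(z)+\chi_\lambda(-z)+\varsigma^2\chi_\lambda(z)\chi_\lambda(-z)
=\frac{\omega_\lambda(e^{zx})\,\omega_\lambda(e^{-zx})}{\eps^2z^2}-\frac1{\varsigma^2}.
\]
Its coefficient of $z^{2k}$ reads
\[
\sum_\square(\eps h)^{2k}=\frac{(\omega_\lambda\otimes\omega_\lambda)(E_k)}{2\eps^2}+\mathrm{const}\cdot\eps^{2k},\qquad
E_k=\frac{(x-y)^{2k+2}}{(2k+1)(2k+2)} .
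\]
We write $E_k=\sum A(x)B(y)$ and omit the summation sign whenever $A$ and $B$ occur together. There are two rules for this \emph{edge}. The letters $A$ and $B$ may be exchanged, and a derivative may be moved from $A$ to $B$ at the cost of a sign.

The operator $A(\theta)+\eps^2D_{A''}$ inserts $\omega_\lambda(A)$ into the sum. With $\partial_k=\partial/\partial t_k$, this gives
\[
\partial_k\mathcal F=\frac{\big(A(\theta)+\eps^2D_{A''}\mathcal F\big)\big(B(\theta)+\eps^2D_{B''}\mathcal F\big)}{2\eps^2}+\frac{\eps^2}2D_{A''}D_{B''}\mathcal F+\mathrm{const}\cdot\eps^{2k}.
\]
By induction on the degree in $t$, we obtain $\mathcal F=\eps^{-2}F+\wG+O(\eps^2)$ with $F=O(q)$. At $(g,\theta)=(s,0)$ this $F$ is the earlier one, and $\wG=G-s/24$.

Denote the Taylor coefficients of $F$ by $\br{a_1,\dots,a_m}=D_{a_1}\cdots D_{a_m}F$, where an entry $\theta$ stands for $\partial_\theta$. Put $\omega(A)=A(\theta)+\br{A''}$. The two leading orders of the last equation are
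\begin{equation}\label{flow}
\partial_kF=\tfrac12\,\omega(A)\,\omega(B),\qquad
\partial_k\wG=\omega(A)\,D_{B''}\wG+\tfrac12\br{A'',B''}.
\end{equation}

\subsection{Subtracting the Zeroth Coefficient}

Regard the Taylor coefficients as vertices. By Eq.\ref{flow}, $\partial_k$ splits a vertex into two vertices joined by the edge $E_k$. In one of the resulting terms, the edge ends in a univalent vertex. This term is the zeroth Taylor coefficient of the flow, and it only moves the base point along the vector field $\omega(A)D_{B''}$. We subtract it, and work with the derivation
\[
\nabla=\partial_k-\omega(A)\,D_{B''}.
\]
Our coordinates are linear, so we simply identify a displacement of the base point with the addition of a leg.

Define two functionals on polynomials:
\[
U(a)=a(\theta)+\br{\theta,a'},\qquad Y(a)=\br{1,a'} .
\]
Let $\xi$ be a polynomial or $\theta$, and let $\omega_\xi(A)$ be the derivative of $\omega(A)$ along $\xi$. Thus
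\[
\omega_a(A)=\br{a,A''},\qquad \omega_\theta(A)=U(A'),\qquad \omega_1(A)=Y(A') .
\]
Differentiating Eq.\ref{flow}, we find for polynomials $b,c$
\begin{equation}\label{split}
\begin{aligned}
\nabla\br{\xi,b}&=\omega_\xi(A)\br{B'',b},\\
\nabla\br{\xi,b,c}&=\omega_\xi(A)\br{B'',b,c}+\br{b,A''}\br{\xi,B'',c}+\br{c,A''}\br{\xi,b,B''},\\
\nabla D_\xi\wG&=\omega_\xi(A)\,D_{B''}\wG+\tfrac12\br{\xi,A'',B''}.
\end{aligned}
\end{equation}
The first line and the edge rules give
\begin{equation}\label{splitUY}
\nabla U(a)=-\br{a',A'}\,U(B''),\qquad \nabla Y(a)=-\br{a',A'}\,Y(B'').
\end{equation}

\begin{proposition}\label{prop_rel}
For all polynomials $a,b,c$, the following expressions vanish identically in $(g,\theta,t)$:
\begin{align*}
J(a,b)&=\br{a',b}+\br{a,b'}-U(a)Y(b)-Y(a)U(b),\\
\Delta(a;b,c)&=\br{a,b,c}-U(a)\br{1,b,c}-Y(a)\br{\theta,b,c},\\
\Delta_1(a)&=D_a\wG-U(a)\,\partial_s\wG-Y(a)\,\partial_\theta\wG-\tfrac1{12}\br{\theta,1,a'}.
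\end{align*}
\end{proposition}
\begin{proof}
For $a=1$, the expressions $\Delta$ and $\Delta_1$ vanish trivially. At $t=0$ and $a=x^j/j!$ with $j\ge1$, the equations $\Delta=0$ and $\Delta_1=0$ are the topological recursion relations in genus zero and one \cite{DW,Getzler} for the insertion $\tau_j(\mathrm{pt})$ on $\mathbb P^1$. The summand $a(\theta)$ in $U(a)$ restores the omitted degree zero term. So $\Delta$ and $\Delta_1$ vanish at $t=0$.

Differentiating $J$ gives
\[
\partial_sJ(a,b)=\Delta(a;b',1)+\Delta(b;a',1).
\]
Since $J=O(q)$, it vanishes to every order in $t$ to which $\Delta$ vanishes.

Next, Eqs.\ref{split} and \ref{splitUY} give
\begin{align*}
\nabla\Delta(a;b,c)={}&\br{b,A''}\,\Delta(a;B'',c)+\br{c,A''}\,\Delta(a;b,B'')\\
&+\big(\br{a,A''}-U(a)Y(A')-Y(a)U(A')\big)\br{B'',b,c}\\
&+\br{a',A'}\big(\br{B'',b,c}-\Delta(B'';b,c)\big).
\end{align*}
The total coefficient of $\br{B'',b,c}$ is $J(a,A')$. So if $\Delta$ vanishes up to degree $d$ in $t$, then so does $\partial_k\Delta$ for every $k$, and $\Delta$ vanishes up to degree $d+1$. Hence $\Delta=J=0$.

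Using $\Delta=J=0$, the same equations give
\begin{align*}
\nabla\big(D_a\wG-U(a)\partial_s\wG-Y(a)\partial_\theta\wG\big)&=-\br{a',A'}\big(\Delta_1(B'')+\tfrac1{12}\br{\theta,1,B'''}\big),\\
\nabla\br{\theta,1,a'}&=\br{A',B'',a'}+\br{a',A''}\br{\theta,1,B''}.
\end{align*}
By the edge rules, $\br{A',B'',a'}=0$, and the last term equals $-\br{a',A'}\br{\theta,1,B'''}$. Therefore
\[
\nabla\Delta_1(a)=-\br{a',A'}\,\Delta_1(B''),
\]
and the same induction gives $\Delta_1=0$.
\end{proof}

\begin{remark}
That flows of this kind preserve the topological recursion relations is an instance of Givental's group action \cite{Givental,FSZ}. We have given the direct proof to fix the normalizations.
\end{remark}

\subsection{The Recursion}

From now on we set $(g,\theta)=(s,0)$. Transposing $\lambda$ replaces $x$ by $-x$, so $\omega$ and $a\mapsto D_a\wG$ vanish on odd polynomials. Define even series in $z$ by
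\begin{gather*}
\Omega=\omega(e^{zx})=1+z^2\br{e^{zx}},\qquad
\Omega^2=\sum_{k\ge0}M_k\frac{z^{2k}}{(2k)!},\\
P=z^2\br{e^{zx},e^{-zx}}=\sum_{k\ge1}P_k\frac{z^{2k}}{(2k)!}.
\end{gather*}
Both $\Omega-1$ and $P$ are $O(q)$.

\begin{proposition}\label{prop_rec}
The following equations hold, the last two for every $k\ge1$:
\begin{gather}
\ddot\Omega=z^2V\Omega,\qquad \dot P=z^2V\Omega^2-\dot\Omega^2,\qquad \ddot P=z^2\dot V\Omega^2,\label{string}\\
\partial_kF=\frac{M_{k+1}}{2(2k+1)(2k+2)},\qquad
\partial_k\Psi=M_k\dot\Psi+(\dot M_k-M_k)+12P_k .\label{rec}
\end{gather}
\end{proposition}
\begin{proof}
Here $g'=0$. Equation \ref{translation} and its derivatives therefore give
\[
\partial_\theta\wG=0,\qquad \br{\theta,a}=\br{a'},\qquad \br{\theta,1,a}=\br{1,a'} .
\]
In particular $U=\omega$. The relations $\Delta(a;1,1)=0$, $\Delta(a;b,1)=0$ and $\Delta_1(a)=0$ become
\begin{gather*}
\br{a,1,1}=V\omega(a),\qquad
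\br{a,b,1}=V\omega(a)\omega(b)+Y(a)Y(b),\\
D_a\wG=\omega(a)\,\partial_s\wG+\tfrac1{12}\,\partial_s\omega(a).
\end{gather*}
Take $a=e^{zx}$ and $b=e^{-zx}$, for which $Y(a)=-Y(b)=\dot\Omega/z$. This gives the first two equations of Eq.\ref{string}. The third follows from them by differentiation.

The first equation of Eq.\ref{rec} is Eq.\ref{flow}. For the second, note that
\[
\sum_{k\ge0}E_k\frac{z^{2k}}{(2k)!}=\frac{\cosh z(x-y)-1}{z^2}.
\]
By Eq.\ref{flow}, $\partial_k\wG$ is therefore the coefficient of $z^{2k}/(2k)!$ in
\[
\Omega\,D_{e^{zx}}\wG+\tfrac12P=\Omega^2\,\partial_s\wG+\tfrac1{24}\,\partial_s(\Omega^2)+\tfrac12P .
\]
Finally, substitute $24\wG=\Psi-s$.
\end{proof}

The two terms of $\dot P$ have opposite signs, and they are the two kinds of one-loop contribution. After one more derivative, the negative one has cancelled.

\section{Signs of the Weights}\label{sec_S}

We call a series \emph{non-negative} if all its coefficients are non-negative. We call it \emph{non-negative to order $d$} if this holds for the monomials with at most $d$ factors $t_k$.

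\subsection{Closed Polywheels}

\begin{theorem}\label{mainA}
Let $X$ be of $K3^{[n]}$ or $\Kum_n$ type. Let $j,r\ge0$ and $k_1,\dots,k_r\ge1$ satisfy $j+k_1+\dots+k_r\le n$. Then
\[
(-1)^{k_1+\dots+k_r}\,C\big(c_{2j}\,\ch_{2k_1}\cdots\ch_{2k_r}\big)>0 .
\]
In particular, $(-1)^n\int_X\ch_{2k_1}\cdots\ch_{2k_r}>0$ for every partition of $n$, and $\int_Xc_2^{\,n-j}c_{2j}>0$ for $0\le j\le n$.
\end{theorem}
\begin{proof}
Replace $t_k$ by $t_k+(-1)^{k-1}u^k/k$, where $u$ has weight one. This multiplies $e^{f(y)}$ by $1+uy^2$ and $\Phi$ by $\sum_ju^jc_{2j}$. It leaves Eqs.\ref{string} and \ref{rec} unchanged.

The Nekrasov--Okounkov formula \cite{NO} states that
\[
\sum_\lambda q^{|\lambda|}\prod_\square\Big(1-\frac{\nu}{h^2}\Big)=\prod_{l\ge1}(1-q^l)^{\nu-1}.
\]
At $t=0$ it gives
\[
F=\sum_{l\ge1}\frac{\sigma_1(l)}l\,u^{l-1}q^l,\qquad
\Psi=24\sum_{l\ge1}\frac{\sigma_1(l)}l\,u^lq^l ,
\]
where $\sigma_1(l)$ is the sum of the divisors of $l$. Both series are non-negative.

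Suppose that $F$ and $\Psi$ are non-negative to order $d$. Then so are $V$ and $\dot V$. Write $\Omega=\sum_i\Omega_iz^{2i}$. We have $\Omega_0=1$, and $\ddot\Omega_i=V\Omega_{i-1}$ with $\Omega_i=O(q)$ for $i\ge1$. So $\Omega$ and all the $M_k$ are non-negative to order $d$. The same holds for $P$, by the last equation of Eq.\ref{string}. It also holds for $\dot M_k-M_k$, because $M_k=O(q)$ when $k\ge1$. By Eq.\ref{rec}, the series $F$ and $\Psi$ are non-negative to order $d+1$. By induction they are non-negative.

We claim that every monomial in $u,t_1,t_2,\dots$ occurs in $F$ with a positive coefficient, and that every non-constant one occurs in $\Psi$. This holds for the powers of $u$. Suppose that a monomial $\mathfrak m$ occurs in $F$, and hence in $V$ and $\dot V$. The series $\Omega_i$ contains the term $q^i/i!^2$. So $\mathfrak m$ occurs in $\ddot\Omega_{k+1}=V\Omega_k$, and therefore in $M_{k+1}$. It also occurs in $\ddot P_k=2k(2k-1)\dot VM_{k-1}$. By Eq.\ref{rec}, the monomial $t_k\mathfrak m$ occurs in both $F$ and $\Psi$. This proves the claim.

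Let $1\le k\le n$. By prop.\ref{prop_weights}, $I(\Phi_k)$ is a positive multiple of
\[
[q^k]\,e^\Psi(S/q)^{n-k}\qquad\textrm{or}\qquad[q^k]\,(S/q)^{n+1-k}.
\]
Coefficient by coefficient, these are at least $[q^k]\Psi$ and $[q^{k+1}]S$ respectively. Thus every monomial of weight $k$ occurs in $I(\Phi_k)$ with a positive coefficient. This says that $I(c_{2j}p_{k_1}\cdots p_{k_r})>0$. The case $k=0$ is $I(1)>0$.
\end{proof}

\subsection{The Connected Weights}

\begin{theorem}\label{mainB}
Let $X$ be of $K3^{[n]}$ or $\Kum_n$ type, and let $r\ge1$ and $k_1+\dots+k_r\le n$. Then
\[
(-1)^{r-1}\,\beta(\gamma_{k_1\dots k_r})>0 .
\]
In particular, $(-1)^{r-1}\beta(\Theta_r)>0$ for $1\le r\le n$.
\end{theorem}
\begin{proof}
By prop.\ref{prop_weights}, the coefficient of $S^k$ in $B_X$ is that of $T+(n-k)R$ or of $(n+1)R$. It therefore suffices to prove the following: as series in $S$ and $\bar t_k=-t_k$, both $-R$ and $-T$ contain every non-constant monomial in $\bar t$ with a positive coefficient. Both series vanish at $t=0$.

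\emph{Step 1: the recursion at fixed $S$.} Put
\[
\kappa=\frac1V=\frac1S+v,\qquad v=-R_S,\qquad \rho=\frac{\dot\Omega}{z^2},\qquad m=\rho^2 .
\]
Then $\rho=S+O(z^2S^2)$. Equation \ref{string} gives $\rho_S=\Omega$ and $\rho_{SS}=z^2\kappa\rho$, whence
\begin{equation}\label{mSS}
m_{SS}=2\rho_S^2+2z^2\kappa m,\qquad m_{SSS}=z^2(4\kappa m_S+2\kappa_Sm).
\end{equation}
Let $\mathcal E=\rho_S^2-z^2\kappa m$. Then $\mathcal E_S=-z^2\kappa_Sm$, and $P_S=z^2\mathcal E$ by Eq.\ref{string}. With $\int$ denoting integration in $S$ from $0$, this means
\begin{equation}\label{energy}
\mathcal E=1+z^2\int(S^{-2}-v_S)\,m,\qquad P=z^2\int\mathcal E .
\end{equation}

Let $\delta$ be the operator $\sum_{k\ge1}\frac{z^{2k}}{(2k)!}\partial_k$ taken at fixed $S$. We write $\equiv$ for equality up to terms independent of $z$. By Eq.\ref{rec}, the same operator taken at fixed $q$ sends $S$ to
\[
\frac{\partial_s^2(\Omega^2)}{2z^2}=z^2m+V\Omega^2 ,
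\]
up to such terms. The chain rule and Eqs.\ref{rec}, \ref{mSS} now give
\begin{gather}
\delta R=-\delta s\equiv\tfrac12m_{SS},\label{deltaR}\\
\delta\kappa\equiv-z^2(2\kappa m_S+\kappa_Sm),\qquad
\delta\Psi\equiv-z^2m\Psi_S+z^2m_S-\rho_S^2+12P .\nonumber
\end{gather}
Since $T=\Psi+\log(S\kappa)+1-S\kappa$, it follows that
\[
\delta T\equiv-z^2mT_S+z^2(m_S-vm+2Svm_S)-\rho_S^2+12P .
\]
Substituting $\rho_S^2=\mathcal E+z^2\kappa m$ and Eq.\ref{energy}, we arrive at
\begin{equation}\label{deltaT}
\begin{aligned}
\delta T\equiv{}&-z^2mT_S+12z^2S+12z^4\iint\frac m{S^2}\\
&+z^2\Big(m_S-\frac mS-\int\frac m{S^2}\Big)\\
&+z^2\Big(2Svm_S-2vm+\int v_Sm\Big)-12z^4\iint v_Sm .
\end{aligned}
\end{equation}

\emph{Step 2: non-negativity.} Non-negativity now refers to the variables $S$, $z$ and $\bar t$. Note that
\[
\frac{\partial(-R)}{\partial\bar t_k}=\partial_kR,\qquad \frac{\partial(-T)}{\partial\bar t_k}=\partial_kT .
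\]
Suppose that $-R$ and $-T$ are non-negative to order $d$. All inequalities below are meant to that order.

We have $v\ge0$, and so $\rho\ge0$ by the equation $\rho_{SS}=z^2(S^{-1}+v)\rho$. Hence $m\ge0$, and $\delta R\ge0$ by Eq.\ref{deltaR}. Write
\[
m=\sum_{b\ge2}m_bS^b,\qquad v=\sum_{a\ge1}v_aS^{a-1}.
\]
The first line of Eq.\ref{deltaT} is non-negative. The second line is $z^2\sum_b\big(b-1-\frac1{b-1}\big)m_bS^{b-1}$, which is also non-negative. The third line is
\[
z^2\sum_{a,b}v_am_b\Big(2b-2+\frac{a-1}{a+b-1}\Big)S^{a+b-1}
-12z^4\sum_{a,b}v_am_b\,\frac{a-1}{(a+b-1)(a+b)}\,S^{a+b}.
\]
Equation \ref{mSS} gives $m_{SS}\ge2z^2m/S$, that is, $2z^2m_b\le b(b+1)m_{b+1}$. So the negative term with indices $(a,b)$ is bounded in absolute value by
\[
\frac{6(a-1)\,b\,(b+1)}{(a+b-1)(a+b)}\;z^2v_am_{b+1}S^{a+b}.
\]
The positive term with indices $(a,b+1)$ is at least $2b\,z^2v_am_{b+1}S^{a+b}$. It remains to check that
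\[
3(a-1)(b+1)\le(a+b-1)(a+b).
\]
This is clear for $a=1$. For $a\ge2$ we have $a+b\ge4$, and the left side is at most $\frac34(a+b)^2\le(a+b-1)(a+b)$. Thus $\delta T\ge0$. Hence $-R$ and $-T$ are non-negative to order $d+1$, and by induction to all orders.

\emph{Step 3: strictness.} At $t=0$ we have $\rho=\sum_iz^{2i}S^{i+1}/(i!\,(i+1)!)$, so every even power of $z$ occurs in $\rho$ and in $m$. By Eq.\ref{deltaR} and the first line of Eq.\ref{deltaT}, each $\bar t_k$ occurs in $-R$ and in $-T$.

If a monomial $\mathfrak m$ occurs in $-R$, then it occurs in $v$. It then occurs in the coefficient of $z^{2k}$ in $\rho$, and in $m$, for every $k\ge1$. So $\bar t_k\mathfrak m$ occurs in $-R$. If $\mathfrak m$ occurs in $-T$, then the term $-z^2mT_S$ shows that $\bar t_k\mathfrak m$ occurs in $-T$. This completes the proof.
\end{proof}

\section{Examples}\label{sec_E}

\begin{example}\emph{One wheel}\\
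At $t=0$ we have $V=q$, $M_k=\binom{2k}k^2q^k$ and $P_k=\frac{k}{2(2k-1)}M_k$. Equation \ref{rec} and prop.\ref{prop_weights} give
\[
\int_{K3^{[n]}}p_n=\binom{2n}n^2\frac{(n+1)(2n+1)}{2n-1},\qquad
\int_{\Kum_n}p_n=\binom{2n}n^2(n+1)(2n+1).
\]
These are the two Milnor genera found in ref.\cite{OSV}.
\end{example}

\begin{example}\emph{Dimension four}\\
For $k=1$ we have $M_1=4\dot F$ and $P_1=2\ddot F$. The recursion yields
\begin{align*}
F&=q+\tfrac32t_1q^2+\big(\tfrac{14}3t_1^2+\tfrac{20}3t_2\big)q^3+\cdots,\\
\Psi&=24t_1q+(126t_1^2+180t_2)q^2+\cdots.
\end{align*}
Hence $(p_1^2,p_2)=(828,180)$ on $K3^{[2]}$, and $(p_1^2,p_2)=(756,540)$ on $\Kum_2$. Since $2c_4=p_1^2-p_2$, the Euler numbers are $324$ and $108$, as they should be.
\end{example}

\begin{example}\emph{Necklaces}\\
Keep only $t_1=t$. Write $\rho=S+z^2\rho_1+\cdots$ and $\Lambda=T+R-SR_S$. The coefficient of $z^2$ in the equations of step 1 gives
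\[
(\rho_1)_{SS}=1-SR_S,\qquad \partial_tR=2(S\rho_1)_{SS},\qquad \partial_t\Lambda=24S-2S^2\Lambda_S .
\]
The solution is
\[
R=\tfrac12\,\partial_S^2\big(S^2\log(1+2tS)\big),\qquad \Lambda=12\log(1+2tS).
\]
Therefore
\[
(-1)^{r-1}\beta(\Theta_r)=
\begin{cases}(n-1)(r+1)(r+2)+24& \textrm{for }K3^{[n]}\textrm{ type},\\ (n+1)(r+1)(r+2)&\textrm{for }\Kum_n\textrm{ type}.\end{cases}
\]
The normalization of ref.\cite{Sawon} has an extra factor $2^r$. On $K3^{[4]}$ the weights then become $84,\,-240,\,672,\,-1824$. This agrees with the values $b_{\Theta^4}=84^4$, $b_{\Theta\Theta_3}=56448$ and $b_{\Theta_4}=-1824$ tabulated there.
\end{example}

Theorem \ref{mainB} suggests a stronger form of Sawon's conjecture: on any irreducible hyperk\"ahler manifold, the sign of a connected polywheel should depend only on its number of wheels. The positivity of all monomials in Chern classes, on both series, would follow if $F$ and $\Psi$ had positive coefficients in the $u_i$ for $e^{f(y)}=\prod_i(1+u_iy^2)$. Our recursion proves this for one factor only.

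\appendix
\section{The Order of the Poles}

We prove the statement about $e_1e_2\log\mathcal Z$ used in prop.\ref{prop_loc}. It is well known, and we include a short argument.

Let $H(e_1,e_2)$ be the coefficient in $\log\mathcal Z$ of a fixed monomial in $q$ and $t$. It is a symmetric rational function, homogeneous of some degree $d$. This degree is even, because $\varphi$ is even.

The map $(\mathbb C^2)^{[n]}\to\mathrm{Sym}^n\mathbb C\times\mathrm{Sym}^n\mathbb C$ is proper and equivariant. Its target is a vector space with weights $ie_1$ and $ie_2$ for $1\le i\le n$. Pushing forward along this map shows that $H$ is a Laurent polynomial:
\[
H=\sum_{j\le l}r_j\,e_1^{-j}e_2^{d+j},\qquad r_l\ne0,
\]
unless $H=0$. Suppose that $l\ge2$.

On a projective toric surface, the sum of $H$ over the fixed points is a polynomial. For $\mathbb P^1\times\mathbb P^1$ this sum is $2H(e_1,e_2)+2H(-e_1,e_2)$. So $r_j=0$ for all even $j>0$. Hence $l\ge3$ is odd, and $r_{l-1}=0$. For $\mathbb P^2$ the sum is
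\[
H(e_1,e_2)+H(-e_1,e_2-e_1)+H(-e_2,e_1-e_2).
\]
The last term is regular along $e_1=0$. In the first two terms together, the coefficient of $e_1^{1-l}$ is $(d+l)\,r_l\,e_2^{d+l-1}$. This is non-zero because $d+l$ is odd, which is a contradiction. Thus $l\le1$, and by symmetry $e_1e_2H$ is a polynomial.

\end{document}
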